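\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=500pt,textheight=650pt,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Vpt}{V_{\rm pt}}
\newcommand{\Ipt}{\tilde I_{\rm pt}}
\newcommand{\Gt}{\tilde G}
\newcommand{\gt}{\tilde g}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\HL}{\mathsf S}
\newcommand{\nn}{\mathsf n}
\newcommand{\rr}{\mathsf r}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\TT}{\mathsf T}
\newcommand{\re}{{\rm Re}\,}

\title{Optimal large-field estimates\\ for a renormalisation group method}
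\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability analysis of Brydges and Slade for the 4-dimensional weakly
self-avoiding walk is carried out in norms that record no decay in the field.
We determine how much decay a renormalisation group step can preserve. The
optimal rate is not quartic: it is the inf-convolution of the quartic potential
with a parabola. In the corresponding norms we prove stability, third-order
accuracy of perturbation theory, the integration property and the crucial
contraction. The constants in the rate are asymptotically sharp, and the
coupling constant may have any argument in $(-\pi/2,\pi/2)$. For the critical
weakly coupled $n$-component $|\varphi|^4$ model on $\Z^4$, we show that the same
function is the leading term of the effective potential at all large scales. We
deduce that the magnetisation in a field $H\downarrow0$ is asymptotic to a
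multiple of $(H\log H^{-1})^{1/3}$ for every $n\ge1$. This was known for $n=1$.
\end{abstract}

\section{Introduction}

The renormalisation group method of \cite{BS1,BS2,BBS3,BS4,BS5} has been used to
compute logarithmic corrections for the weakly self-avoiding walk
\cite{BBSsaw} and the $|\varphi|^4$ model \cite{BBS} in dimension four. Its
nonperturbative estimates are those of Brydges and Slade \cite{BS4}, who bound
the interaction for all values of the field and show that the bounds survive
Gaussian integration and a change of scale. The interaction decays like
$e^{-g|\phi|^4}$. In \cite{BS4} this decay is used up within each step, and none
of it is handed to the next scale.

We prove versions of the large-field estimates of \cite{BS4} that hand on as much
decay as possible. We also replace the condition
$|{\rm Im}\,g|<\frac15\re g$ of \cite{BS4} by an arbitrary closed subsector of the
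right half-plane, and we show that neither improvement can be taken further.
Finally, we apply the estimates to the critical trajectory of the $|\varphi|^4$
model.

The closest earlier work is that of Park \cite{Park1}, who constructed a
renormalisation group map for the $|\varphi|^4$ model with a regulator that has
Gaussian decay, and applied it to finite-size scaling \cite{Park2}. An optimal
rate was not sought there. For the hierarchical model, Michta, Park and Slade
\cite{MPS} obtained quartic decay. We show that the Euclidean analogue of their
bound is false, and that the true rate is much larger than any admissible
Gaussian rate. Complex couplings were treated by a different method in
\cite{FMRS}. The inf-convolution we use is Moreau's \cite{Moreau}. It is the
Hopf--Lax solution of the Hamilton--Jacobi equation, whose relation to Gaussian
convolution is classical (see, e.g., \cite{BK}).

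For the magnetisation, logarithmic bounds go back to \cite{AF}. Lohmann
\cite{Loh} proved the $(H\log H^{-1})^{1/3}$ law for $n=1$, by combining the flow
of \cite{GK} with a cluster expansion. We know of no earlier proof for $n\ge2$,
where the transverse modes are expected to be much lighter than the longitudinal
one. Like Lohmann, we stop the flow at a scale set by the field, but our argument
needs no mass gap.

Three restrictions should be noted. We set the observable fields of \cite{BS4}
to zero. We work at scales $1\le j\le N-2$, where the lattice Sobolev inequality
and the large-field regulator are available at both ends of the step. And we do
not repeat the combinatorial construction of \cite{BS5} in the new norms, as Park
does for his. Our results for all scales take the flow of \cite{BBS} as an input,
and they concern the effective interaction at constant fields, not the individual
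polymer activities.

The rest of this section contains the definitions and an informal overview.
Section~\ref{s:main} states the results, Section~\ref{s:prelim} collects
preliminary estimates, and Sections~\ref{s:stab}--\ref{s:all} contain the proofs.

\subsection{Object of study}

The setting is that of \cite[Section~1.1]{BS4}, with $d=4$.

\subsubsection{Covariances and fields}

Let $\Lambda=\Z^4/L^N\Z^4$. We use the decomposition
$(-\Delta_{\Z^4}+m^2)^{-1}=\sum_{i\ge1}C_i$ of \cite{Baue,BBS3}, for small
$m^2\ge0$. The covariances $C_i$ are translation invariant, vanish at distances
at least $\frac12L^i$, and obey
\begin{equation}\label{cov}
|\nabla^\alpha C_{i;0,x}|\le c_\alpha\chi_iL^{-(i-1)(2+|\alpha|_1)}.
\end{equation}
Here $\chi_i\in(0,1]$ is the non-increasing sequence of \cite{BS4} that records
the effect of the mass. Let $w_k=\sum_{i\le k}C_i$. We fix $1\le j\le N-2$ and
write $C=C_{j+1}$. Its operator norm on $\ell^2(\Lambda)$ is $\|C\|$, and
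$\hat C(0)=\sum_xC_{0,x}$.

The algebra $\Ncal$ consists of even forms in a complex boson field
$\phi,\bar\phi$ and a fermion field $\psi,\bar\psi$. Those depending only on
fields in $X$ form $\Ncal(X)$. The map $\theta$ adds to each field a fluctuation
field, whose bosonic part is $\xi$, and $\E=\E_C$ integrates out the fluctuation
fields. On polynomials, $\E_w\theta=e^{\mathcal L_w}$, where
$\mathcal L_w=\sum_{x,y}w_{x,y}(\partial_{\phi_x}\partial_{\bar\phi_y}
+\partial_{\psi_x}\partial_{\bar\psi_y})$.

The blocks of side $L^k$ form $\Bcal_k$, their unions form $\Pcal_k$, and $|X|_k$
is the number of blocks in $X\in\Pcal_k$. A connected $X$ with $|X|_k\le16$ is
\emph{small}, and $X^\Box$ is the union of the small sets that meet $X$. For
$X\in\Pcal_j$, $\overline X$ is the least element of $\Pcal_{j+1}$ containing $X$.

\subsubsection{The interaction}

Let $\tau_x=\phi_x\bar\phi_x+\psi_x\bar\psi_x$, and let $\tau_\Delta$ and
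$\tau_{\nabla\nabla}$ be the supersymmetric extensions of
$\re(\bar\phi(-\Delta\phi))$ and $\frac12\sum_{|e|=1}|\nabla^e\phi|^2$. We consider
\[
V=g\tau^2+\nu\tau+z\tau_\Delta+y\tau_{\nabla\nabla},\qquad V(X)=\sum_{x\in X}V_x .
\]
Let $\Loc_X$ be the projection of \cite{BS2} onto local polynomials of dimension
at most four, summed over $X$. With
$F_w(A,A')=e^{\mathcal L_w}[(e^{-\mathcal L_w}A)(e^{-\mathcal L_w}A')]-AA'$, set
\begin{align*}
W_k(V,x)&=\tfrac12(1-\Loc_x)F_{w_k}(V_x,V(\Lambda)),\\
\cc(X,X')&=\E[\theta V(X)\,\theta V(X')]-\E\theta V(X)\,\E\theta V(X'),\\
P_x&=\Loc_x\big(\E\theta W_j(V,x)+\tfrac12\cc(\{x\},\Lambda)\big),\qquad
\Vpt=\E\theta V-P .
\end{align*}
Then $\Vpt=V+2gC_{0,0}\tau-P$ has the same form as $V$ \cite{BBS3}. The functions
$W_k$ and $P$ are extended additively to sets. For $b\in\Bcal_j$ we write
$W(b)=W_j(V,b)$, $W_+(b)=W_{j+1}(\Vpt,b)$, and
\[
I(b)=e^{-V(b)}(1+W(b)),\quad \Ipt(b)=e^{-\Vpt(b)}(1+W_+(b)),\quad
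\delta I=\theta I-\Ipt,\quad \delta V=\theta V-\Vpt .
\]
A superscript $X\in\Pcal_j$, as in $\Ipt^X$, denotes the product over the
$j$-blocks of $X$.

\subsubsection{Norms and regulators}

For a test function $f$ on sequences $\mathbf x$ of field labels, let
$\|f\|_{\Phi_k(\mathfrak h)}$ be the supremum of
$\mathfrak h^{-|\mathbf x|}L^{k|\alpha|_1}|\nabla^\alpha f_{\mathbf x}|$ over
$\mathbf x$ and over derivatives of order up to a fixed $p_\Phi\ge4$. The
semi-norm of \cite{BS1} is
\[
\|F\|_{T_{\phi,k}(\mathfrak h)}=\sup\Big\{\Big|\sum_{\mathbf x}
\frac1{\mathbf x!}F_{\mathbf x}(\phi)f_{\mathbf x}\Big|:
\|f\|_{\Phi_k(\mathfrak h)}\le1\Big\}.
\]
Here $F_{\mathbf x}(\phi)$ are the derivatives of $F$ at $\phi$, of bosonic order
up to a fixed $p_\Ncal\ge10$. We use the parameters
\[
\ell_k=\ell_0L^{-k},\qquad h_k=k_0\gt_k^{-1/4}L^{-k},\qquad
\hat\ell=\chi_{j+1}^{1/2}\ell_{j+1},
\]
with $\ell_0,k_0$ as in \cite{BS4} and $\frac12\le\gt_{k+1}/\gt_k\le2$. We
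abbreviate $T_{\phi,k}=T_{\phi,k}(h_k)$. For functions of both sets of fields,
$T_{\phi\sqcup\xi}$ is the scale-$(j+1)$ semi-norm with parameter $h_{j+1}$ for the
original fields and $\hat\ell$ for the fluctuation fields.

The semi-norm $\|\phi\|_{\Phi_k(X,\mathfrak h)}$ is the $\Phi_k(\mathfrak h)$-distance
from $\phi$ to the functions that vanish on $X$, and
$\|\phi\|_{\tilde\Phi_k(X,\mathfrak h)}$ is its distance to the functions that are
affine on $X$. With $B_x$ the $k$-block containing $x$, the regulators are
\[
G_k(X,\phi)=\prod_{x\in X}e^{L^{-4k}\|\phi\|^2_{\Phi_k(B_x^\Box,\ell_k)}},\qquad
\Gt_k(X,\phi)=\prod_{x\in X}e^{\frac12L^{-4k}\|\phi\|^2_{\tilde\Phi_k(B_x^\Box,\ell_k)}} .
\]
We write $\hat G$ for $G_{j+1}$ with $\hat\ell$ in place of $\ell_{j+1}$. Note that
$\Gt_k=1$ on constant fields. Given a block $B\in\Bcal_k$, we abbreviate
\[
\nn(\phi)=\|\phi\|_{\Phi_k(B^\Box,h_k)},\qquad
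\rr(\phi)=\|\phi\|_{\tilde\Phi_k(B^\Box,h_k)} .
\]

\subsection{Overview of results}

For a function $u\ge0$ of the field at one site, let
\[
(\HL_su)(a)=\inf_{a'}\big(u(a')+s^{-1}|a-a'|^2\big).
\]
The definition gives $\HL_s\HL_t=\HL_{s+t}$, $0\le\HL_su\le u$, and
\begin{equation}\label{HL}
u(a+\xi)\ge\HL_su(a)-s^{-1}|\xi|^2 .
\end{equation}
We insert the weight $e^{-\sum_xu(\phi_x)}$ into the large-field norm. By
\eqref{HL}, a fluctuation integral should turn $u$ into $\HL_su$, provided that
$e^{s^{-1}\sum|\xi_x|^2}$ is integrable. This is so for $s>\|C\|$. The family
$\HL_t[\lambda|\cdot|^4]$ is therefore reproduced from scale to scale, with $t$ of
order $L^{2j}$ when $m^2=0$. Distinguishing whether $|a'|\ge\frac12|a|$, we find
\begin{equation}\label{huber}
\tfrac1{16}\min\{\lambda|a|^4,|a|^2/t\}\le\HL_t[\lambda|\cdot|^4](a)
\le\min\{\lambda|a|^4,|a|^2/t\}.
\end{equation}
For $\lambda$ of order $\gt_j$, the decay is thus quartic up to $|a|$ of order
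$\gt_j^{-1/4}h_j$, and Gaussian with rate $L^{-2j}$ beyond. In comparison, a purely
quadratic weight that dominates $e^{-g|\phi|^4}$, up to a constant per block, has
rate $O(\gt_j^{1/2}L^{-2j})$, as is seen at $|a|=h_j$.

The quartic term is marginal, so the change of scale leaves no spare decay, and
no fixed fraction of $u$ may be lost in a step. This matters most in the
contraction estimate, where a Taylor expansion about $\phi=0$ destroys the decay
on a small set. We use that expansion only for fields so small that there is no
decay to lose. For larger fields, the contraction comes from the interaction on
the rest of the block.

\subsection{Parameters and domains}

Fix $A\ge1$, $\epsilon\in(0,1)$ and $\gamma,\gamma'\in(0,1]$. We take $L$ large, and
then $\gt=\gt_j$ small depending on all other parameters. Let
$\eb=\chi_j^{1/2}\gt^{1/4}$. The notation $\prec$ means an inequality up to a
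constant independent of $L,j,N,\gt,V$ and $u$. In $\prec_L$ the constant may depend
on $L$. Throughout the one-step analysis, $V$ lies in the domain
\begin{equation}\label{dom}
\re g\ge A^{-1}\gt,\qquad|g|\le A\gt,\qquad
L^{2j+2}|\nu|,\ |z|,\ |y|\le A\gt^{1/2}.
\end{equation}
For large $A$, this contains the bulk part of the domain $\mathcal D_j$ of
\cite{BS4}, and it admits any prescribed argument of $g$ in $(-\pi/2,\pi/2)$.

Let $u$ be \emph{any} continuous function on $\C$ with
\begin{equation}\label{adm}
0\le u(a)\le\lambda|a|^4,\qquad\lambda=(1-\epsilon)\re g,
\end{equation}
and let
\[
u_+=\HL_su,\qquad s=\max\{(1+\gamma)\|C\|,\ L^{4j}C_{0,0}\}.
\]
Writing $u(X,\phi)=\sum_{x\in X}u(\phi_x)$, we define, for $F$ associated with a
set $X$,
\begin{equation}\label{norms}
\|F\|_j=\sup_\phi\frac{\|F\|_{T_{\phi,j}}\,e^{u(X,\phi)}}{\Gt_j(X,\phi)^\gamma},\qquad
\|F\|_{j+1}=\sup_\phi\frac{\|F\|_{T_{\phi,j+1}}\,e^{u_+(X,\phi)}}{\Gt_{j+1}(X,\phi)^{\gamma'}} .
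\end{equation}
Both norms are submultiplicative over disjoint sets. The choice $u=0$, $\gamma=1$
gives the large-field norm pair of \cite{BS4}. The other norm pair of \cite{BS4}
evaluates its output at $\phi=0$, and we do not discuss it.

\section{Main results}\label{s:main}

Propositions~\ref{p:stab}--\ref{p:cl} strengthen the large-field estimates of
\cite[Propositions~2.1--2.3 and 2.5--2.8]{BS4}. Proposition~\ref{p:opt} shows that
they are optimal. Theorems~\ref{t:pot}--\ref{t:iso} concern all scales at once.

\subsection{Stability estimates}

\begin{prop}\label{p:stab}
Consider either of the following cases, in which any of the factors $1+W$ or
$1+W_+$ may also be omitted:
\begin{itemize}
\item[(a)] $k=j$, $Y=B\in\Bcal_j$ and $I^*=I(B)$;
\item[(b)] $k=j+1$, $Y$ is a block $B\in\Bcal_{j+1}$ with at most $16$ of its
$j$-blocks removed, and $I^*=\Ipt^Y$.
\end{itemize}
Fix $q\ge0$. For polynomials $Q\in\Ncal(B^\Box)$ of degree at most $p_\Ncal$,
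\begin{equation}\label{stab}
\|I^*Q\|_{T_{\phi,k}}\prec\|Q\|_{T_{0,k}}
\exp\Big(-(1-\epsilon)\re g\sum_{x\in Y}|\phi_x|^4-q\,\nn(\phi)^2+c\,\rr(\phi)^2\Big),
\end{equation}
with $c\prec1$. In particular, $\|I^*Q\|_k\prec\|Q\|_{T_{0,k}}$. Moreover, $I^*$ is an
analytic function of $V$ in the norm $\|\cdot\|_k$.
\end{prop}

\subsection{Perturbative interaction estimates}

Let $U\in\Pcal_{j+1}$ be connected, with one or two blocks, and let $B$ be a block
of $U$. As in \cite{BS4}, set
\[
h_{\rm red}(U)=\sum_{\substack{X\in\Pcal_j:\ |X|_j\le2\\ \overline X=U}}\Ipt^{-X}\,\E\,\delta I^X,\qquad
h_{\rm lead}(U,B)=\begin{cases}-\frac12\cc(B,\Lambda\setminus B)&U=B\\
\phantom{-}\frac12\cc(B,U\setminus B)&U\ne B,\end{cases}
\]
and $h_{\rm lead}(U)=\sum_{B\subset U}h_{\rm lead}(U,B)$.

\begin{prop}\label{p:pt}
We have $\|\Ipt^Uh_{\rm lead}(U,B)\|_{j+1}\prec_L\eb^2$ and
$\|\Ipt^U(h_{\rm red}(U)-h_{\rm lead}(U))\|_{j+1}\prec_L\eb^3$.
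\end{prop}

\subsection{Bound on expectation and crucial contraction}

\begin{prop}\label{p:ip}
Let $\alpha=2e^{4/\gamma}$. There is a $c_L$ such that, for disjoint
$X,Y\in\Pcal_j$ and $F\in\Ncal(Y^\Box)$,
\begin{equation}\label{ip}
\|\E\,\delta I^X\theta F\|_{j+1}\le\alpha^{|X|_j+|Y|_j}(c_L\eb)^{|X|_j}\|F\|_j .
\end{equation}
\end{prop}

\begin{prop}\label{p:cl}
Let $X\in\Pcal_j$ be small, $U=\overline X$, and $F\in\Ncal(X^\Box)$. Then
\[
\|\Ipt^{U\setminus X}\,\E\theta F\|_{j+1}\prec
L^{-5}\|F\|_j+\|\Loc_X(\Ipt^{-X}F)\|_{T_{0,j}} .
\]
\end{prop}

The last term is at most a multiple of the term $\kappa_{\Loc F}$ in
\cite[Proposition~2.8]{BS4}, because $\|\Ipt^{-X}\|_{T_{0,j}}\prec1$.

\subsection{Optimality}

\begin{prop}\label{p:opt}
(i) The bound \eqref{stab} is false for $\epsilon=0$. If $g\ne0$ and $\re g\le0$,
then $\|e^{-g\tau^2(B)}\|_{T_{\phi,j}}$ is not bounded by a multiple of any power of
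$\Gt_j(B,\phi)$.

\noindent(ii) Let $g>0$, $u=\lambda|\cdot|^4$ and $\hat C(0)>0$. Suppose that
\eqref{ip} holds for $X=\varnothing$, with some constant $\alpha$ and with a function
$v$ in place of $u_+$. Then
\[
v(a)\le\HL_{\hat C(0)}\big[(1+\epsilon)g|\cdot|^4\big](a)+O(L^{-4j})
\qquad(a\in\C).
\]
In particular, $v$ grows at most quadratically.
\end{prop}

In the construction of \cite{Baue} with $m^2=0$, $\hat C_i(p)$ is a positive mixture
over $t$ of the sums $\sum_{l\in\Z}\hat f(l/t)\cos(l\vartheta(p))$. Here
$\vartheta(0)=0$, and $f\ge0$ is any suitably normalised function whose transform
$\hat f$ is smooth, even and supported in $[-1,1]$. Taking $\hat f$ to be the
convolution square of a nonnegative bump function gives
\begin{equation}\label{choice}
\|C_i\|=\hat C_i(0)\asymp L^{2i}.
\end{equation}
In this case $s=(1+\gamma)\hat C(0)$ for large $L$, so
Propositions~\ref{p:ip} and \ref{p:opt}(ii) agree up to the arbitrarily small
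$\epsilon$ and $\gamma$.

\subsection{All scales}\label{s:allstate}

Now let $\varphi:\Lambda\to\R^n$ with $n\ge1$, let $m^2=0$, and assume
\eqref{choice}. Fix a small $g>0$, and let $\nu_c$ be the critical value of
\cite{BBS}. Define
\[
\mathcal Z_N(H)=\int\exp\Big(-\sum_x\big[\tfrac12\varphi_x\cdot(-\Delta\varphi)_x
+\tfrac14g|\varphi_x|^4+\tfrac12\nu_c|\varphi_x|^2-H\varphi_x^1\big]\Big)d\varphi .
\]
We quote the critical flow from \cite[Sections~2--4]{BBS}. There is a $z_0=O(g)$
with the following properties. Let $g_0=g(1+z_0)^2$, $\nu_0=(1+z_0)\nu_c$,
\[
V_k=\tfrac14g_k|\varphi|^4+\tfrac12\nu_k|\varphi|^2
+\tfrac12z_k\varphi\cdot(-\Delta\varphi),\qquad
Z_0=e^{-V_0(\Lambda)},\qquad Z_k=\E_{w_k}\theta Z_0 .
\]
There are sequences $g_k,\nu_k,z_k,\ee_k$, independent of $N$, such that for $k<N$
\begin{equation}\label{flow}
Z_k=e^{-\ee_k|\Lambda|}\sum_{X\in\Pcal_k}I_k^{\Lambda\setminus X}K_k(X),\qquad
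I_k(B)=e^{-V_k(B)}(1+W_k(V_k,B)).
\end{equation}
The real function $K_k$ factorises over connected components, and
$K_k(\varnothing)=1$. For large $k$, with $\gt_k\asymp g_k$ and some $\kappa>0$,
\begin{gather}
g_k\sim\frac{8\pi^2}{(n+8)k\log L},\qquad L^{2k}|\nu_k|+|z_k|=O(g_k),\qquad
\ee_k-\ee_\infty=O(L^{-4k}),\label{gk}\\
\|W_k(V_k,B)\|_{T_{0,k}}=O(g_k^{1/2}),\qquad
|K_k(X,\varphi)|\le g_k^{\kappa|X|_k}\Gt_k(X,\varphi).\label{Kk}
\end{gather}
The last bound is a weak form of the $O(g_k^3)$ bound in the $\mathcal W_k$ norm of
\cite{BS5}. It contains no decay in $\varphi$.

Let $t_j=\sum_xw_{j;0,x}$, and let
\[
\Ucal_j(a)=\HL_{2t_j}\big[\tfrac14g_j|\cdot|^4\big](a)
=\min_{a'\in\R^n}\Big(\tfrac14g_j|a'|^4+\frac{|a-a'|^2}{2t_j}\Big).
\]

\begin{theorem}\label{t:pot}
For each $\epsilon>0$ there are $c$ and $j_0$ such that, for all $N>j\ge j_0$ and all
constant fields $a\in\R^n$,
\[
\Big|\,|\Lambda|^{-1}\log Z_j(a)+\ee_j+\Ucal_j(a)\Big|\le\epsilon\,\Ucal_j(a)+cL^{-4j}.
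\]
\end{theorem}

\begin{theorem}\label{t:iso}
For every $n\ge1$, the pressure
$p(H)=\lim_{N\to\infty}|\Lambda|^{-1}\log\mathcal Z_N(H)$ exists, and its one-sided
derivatives obey
\[
p'_\pm(H)\sim(1+z_0)^{2/3}\Big(\frac{n+8}{24\pi^2}\,H\log H^{-1}\Big)^{1/3}
\qquad(H\downarrow0).
\]
\end{theorem}

By convexity, every limit point of the finite-volume magnetisation lies in
$[p'_-(H),p'_+(H)]$.

\section{Preliminary estimates}\label{s:prelim}

\subsection{Quoted estimates}

\noindent\textbf{Semi-norms} \cite[Section~3]{BS1}. The semi-norm
$T_{\phi,k}(\mathfrak h)$ is submultiplicative, non-decreasing in $\mathfrak h$ and
non-increasing in $k$. A polynomial $Q\in\Ncal(X)$ of degree $r\le p_\Ncal$ obeys
\begin{equation}\label{poly}
\|Q\|_{T_\phi}\le\|Q\|_{T_0}(1+\|\phi\|_{\Phi(X)})^r,
\end{equation}
and likewise for polynomials in both sets of fields. Also,
\begin{equation}\label{EK}
\|\E F\|_{T_{\phi,j+1}}\le\E\|F\|_{T_{\phi\sqcup\xi}},\qquad
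\|\theta F\|_{T_{\phi\sqcup\xi}}\le\|F\|_{T_{\phi+\xi,j+1}(2h_{j+1})}
\le\|F\|_{T_{\phi+\xi,j}} .
\end{equation}
The expectation on the right of the first inequality is an ordinary Gaussian
expectation.

\medskip\noindent\textbf{Regulators} \cite[Lemma~1.2, Section~1.3.1]{BS4}. For fixed
$p$ and large $L$, and for $X\in\Pcal_j$,
\begin{equation}\label{reg}
\Gt_j^{\,p}\le\Gt_{j+1},\qquad\E\,G_j(X,\xi)^{10}\le2^{|X|_j},\qquad
\E\,\hat G(\overline X,\xi)^{10}\le2^{|\overline X|_{j+1}} .
\end{equation}

\noindent\textbf{Sobolev inequality} \cite[Proposition~A.2]{BS4}. For $(k,B,Y)$ as in
Proposition~\ref{p:stab},
\begin{equation}\label{sob}
\nn(\phi)\prec\Big(\gt\sum_{x\in Y}|\phi_x|^4\Big)^{1/4}+\rr(\phi).
\end{equation}

\noindent\textbf{Localisation} \cite{BS2}, \cite[Sections~4.2.2 and 7.2]{BS4}. Let
$X\in\Pcal_j$ be small. The polynomial $\Loc_XF$ has degree at most four. The
operator $\Loc_X$ is bounded on $T_{0,j}$, with a constant depending only on
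$L^{-j}$ times the diameter of a coordinate patch containing $X^\Box$ and the
support of $F$. For $F_1,F_2\in\Ncal(X^\Box)$,
\begin{multline}\label{loc}
\|F_1(1-\Loc_X)F_2\|_{T_{\phi,j+1}(2h_{j+1})}\prec
L^{-5}\big(1+\|\phi\|_{\Phi_{j+1}(X^\Box,h_{j+1})}\big)^{10}\\
\times\sup_{0\le t\le1}\big(\|F_1F_2\|_{T_{t\phi,j}}
+\|F_1\|_{T_{t\phi,j}}\|F_2\|_{T_{0,j}}\big).
\end{multline}

\noindent\textbf{Field polynomials} \cite[Proposition~4.1, Remark~4.2, Lemmas~4.5 and
4.12, Section~6.1]{BS4}. Let $b\in\Bcal_j$ lie in $B\in\Bcal_{j+1}$, and let
$b'\in\Bcal_j$. The polynomials $W(b)\in\Ncal(b^\Box)$ and
$W_+(b),\cc(b,b')\in\Ncal(B^\Box)$ have degree at most six, and $\cc(b,b')=0$ unless
$b'$ is within distance $L^{j+1}$ of $b$. In the $T_0$ semi-norm at either scale,
\begin{gather}
\|W(b)\|,\ \|W_+(b)\|,\ \|P(b)\|,\ \|\cc(b,b')\|\prec_L\eb^2,\qquad
\|W_{j+1}(\E\theta V,b)-W_+(b)\|\prec_L\eb^3,\label{W}\\
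\E\theta W(b)=W_{j+1}(\E\theta V,b)+P(b)-\tfrac12\cc(b,\Lambda).\label{EW}
\end{gather}
In \cite{BS4}, \eqref{W} is stated for $|{\rm Im}\,g|<\frac15\re g$. It extends to
\eqref{dom} as follows. Each quantity in \eqref{W} is a polynomial in $V$ of degree
at most four. The stated bound holds at $te^{-i\arg g}V$ for all $t\in[1,2]$. By
interpolation in $t$ it holds for each homogeneous part, and hence it holds at $V$.

\subsection{Small parameters}

The norm of $P(b)$ bounds the contribution of each of its monomials
\cite[Lemma~3.1]{BS4}. Thus \eqref{cov} and \eqref{W} give
\begin{equation}\label{Vpt}
|g_{\rm pt}-g|\prec_L\gt^{3/2},\qquad
L^{2j}|\nu_{\rm pt}-\nu|+|z_{\rm pt}-z|+|y_{\rm pt}-y|\prec_L\gt .
\end{equation}
Next, $\delta V=(\theta V-V)-2gC_{0,0}\tau+P$. Every monomial in $\theta V-V$ contains
a fluctuation field, and $\hat\ell/h_{j+1}\prec_L\eb$. The other two terms have norm
$\prec_L\eb^2$ on $b$. Therefore
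\begin{equation}\label{dV}
\|\delta V(b)\|_{T_{0\sqcup0}}\prec_L\eb .
\end{equation}
Finally, $\ell_k/h_k\to0$ as $\gt\to0$. So for fixed $c,\beta>0$, which may depend on
$L$, and for any $Y\subset B$ that contains a $j$-block,
\begin{equation}\label{abs}
e^{c\,\rr(\phi)^2}\le\Gt_k(Y,\phi)^\beta\quad(k=j,j+1),\qquad
e^{c\,\nn(\xi)^2}\le\hat G(Y,\xi)^\beta\quad(k=j+1).
\end{equation}

\subsection{A Gaussian estimate}

\begin{lemma}\label{l:gauss}
For $Y\in\Pcal_j$ and any $s\ge(1+\gamma)\|C\|$,
\[
\E\Big[e^{s^{-1}\sum_{x\in Y}|\xi_x|^2}G_j(Y,\xi)^\gamma\hat G(Y,\xi)^\gamma\Big]
\le2^{|Y|_j}\exp\Big(\frac{4|Y|C_{0,0}}{\gamma s}\Big).
\]
For the value of $s$ in the definition of $u_+$, the right-hand side is at most
$\alpha^{|Y|_j}$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality with exponents $p=1+\gamma/2$ and $p'=(2+\gamma)/\gamma$.
Let $C_Y$ be the restriction of $C$ to $Y$. Since $1-p\|C\|/s\ge\gamma/4$,
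\[
\E\,e^{(p/s)\sum_Y|\xi_x|^2}=\det(1-pC_Y/s)^{-1}
\le\exp\Big(\frac{4p\,{\rm Tr}\,C_Y}{\gamma s}\Big).
\]
Since $\gamma p'\le3$, the Cauchy--Schwarz inequality and \eqref{reg} give
$\E(G_j\hat G)^{\gamma p'}\le2^{|Y|_j}$.
\end{proof}

\section{Proof of Proposition~\ref{p:stab}}\label{s:stab}

In addition to cases (a) and (b), we need case (c), in which $k=j+1$ and $Y$ is a
single $j$-block in $B\in\Bcal_{j+1}$.

\begin{lemma}\label{l:exp}
Fix $q\ge0$. In cases (a)--(c), for $V'\in\{V,\Vpt\}$ and $t\in[0,1]$,
\[
\|e^{-tV'(Y)}\|_{T_{\phi,k}(2h_k)}\le
\exp\Big(-t\Big[\lambda\sum_{x\in Y}|\phi_x|^4+q\,\nn(\phi)^2-c(1+\rr(\phi)^2)\Big]\Big).
\]
Here $c\prec1$ in cases (a) and (b), and $c\prec_L1$ in case (c).
\end{lemma}

\begin{proof}
We first note that \eqref{sob} holds in case (c), with an $L$-dependent constant.
Let $\|\cdot\|_Y$ be $h_k^{-1}$ times the normalised $\ell^4$ norm on $Y$. Choose $f$
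affine on $B^\Box$ with $\nn(\phi-f)\le2\rr(\phi)$. The cube $Y$ has side $L^j\ge2$,
so $\|f\|_Y$ controls both the value and the slope of $f$. Hence
$\nn(f)\prec_L\|f\|_Y\le\|\phi\|_Y+2\rr(\phi)$, which gives \eqref{sob}.

Write $V'=g'\tau^2+V_2$. By \eqref{dom} and \eqref{Vpt}, we have
$\re g'\ge(1-\frac\epsilon3)\re g$, $|g'|\prec\re g$ and
$\|V_2(Y)\|_{T_{0,k}(2h_k)}\prec1$. Fix $\phi$, and subtract the \emph{number}
$|\phi_x|^2$ from $\tau_x$. The difference has norm $\prec|\phi_x|h_k+h_k^2$, so the
norm of $\tau_x^2-|\phi_x|^4$ is $\prec|\phi_x|^3h_k+h_k^4$. We take the number
$e^{-tg'|\phi_x|^4}$ out of the exponential and expand the rest in its power series.
With Young's inequality and $\gt h_k^4\prec L^{-4k}$, this gives
\begin{align*}
\|e^{-tg'\tau_x^2}\|&\le
\exp\big(-t\,\re g'|\phi_x|^4+ct|g'|(|\phi_x|^3h_k+h_k^4)\big)\\
&\le\exp\big(-t(1-\tfrac23\epsilon)\re g\,|\phi_x|^4+c'tL^{-4k}\big).
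\end{align*}
By \eqref{poly}, $\|e^{-tV_2(Y)}\|\le e^{ct(1+\nn^2)}$. Finally, with
$\mu=\re g\sum_Y|\phi_x|^4$, \eqref{sob} gives
\[
(c+q)\nn^2\le c'(\mu^{1/2}+\rr^2)\le\tfrac13\epsilon\mu+c''(1+\rr^2).
\]
Multiplying these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stab}]
By \eqref{poly}, \eqref{W} and $1+x^3\le e^{3x}$, each factor $1+W$ or $1+W_+$ has norm
at most $\exp(c_L\eb^{2/3}(1+\nn^2))$. There are at most $L^4$ factors, so for small
$\gt$ their product has norm at most $e^{1+\nn^2}$. Also
$\|Q\|_{T_\phi}\prec\|Q\|_{T_0}e^{\nn^2}$. Lemma~\ref{l:exp}, with $q+2$ in place of $q$,
now gives \eqref{stab}. The bound in $\|\cdot\|_k$ follows from \eqref{abs} and
$u_+\le u\le\lambda|\cdot|^4$.

For analyticity, fix $V$ and $u$. On a complex neighbourhood of $V$, \eqref{dom} and
\eqref{adm} hold with $2A$ and $\epsilon/2$, so $\|I^*\|_k$ is bounded there. For each
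$\phi$, the pairing of $I^*$ with a test function is entire in the coupling constants.
Cauchy's estimates therefore bound the Taylor coefficients of $I^*$ in $\|\cdot\|_k$,
and the Taylor series converges in that norm.
\end{proof}

\section{Proof of Propositions~\ref{p:pt}--\ref{p:opt}}

\subsection{Proof of Proposition~\ref{p:ip}}

Let $V^t=(1-t)\Vpt+t\theta V=\Vpt+t\delta V$, and let $b\in\Bcal_j$ lie in
$B\in\Bcal_{j+1}$. Consider expressions $Qe^{-V^t(b)}$ with $t\in[0,1]$, where $Q$ is a
product of at most three polynomials of degree at most six in the two sets of fields
on $B^\Box$. Such an expression is a \emph{term of order $r$ on $b$} if the product of
the $T_{0\sqcup0}$ semi-norms of these polynomials is $\prec_L\eb^r$. We use the same
name for bounded sums of such terms and for their integrals over $t$. Define
\[
\Theta(Y)=\Gt_{j+1}(Y,\phi)^{\gamma'/2}\,e^{-u_+(Y,\phi)}\,
e^{s^{-1}\sum_Y|\xi_x|^2}\,\hat G(Y,\xi)^\gamma ,
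\]
which is multiplicative over disjoint sets.

\begin{lemma}\label{l:term}
A term of order $r$ on $b$ has $T_{\phi\sqcup\xi}$ semi-norm $\prec_L\eb^r\Theta(b)$.
\end{lemma}

\begin{proof}
Let $\Psi(\phi)=u(b,\phi)+2\nn(\phi)^2-c(1+\rr(\phi)^2)$. By \eqref{EK} and case (c) of
Lemma~\ref{l:exp},
\[
\|e^{-V^t(b)}\|_{T_{\phi\sqcup\xi}}\le e^{-(1-t)\Psi(\phi)-t\Psi(\phi+\xi)}.
\]
By \eqref{HL} and the triangle inequality, both $\Psi(\phi)$ and $\Psi(\phi+\xi)$ are at
least
\[
u_+(b,\phi)-s^{-1}\sum_{x\in b}|\xi_x|^2+\nn(\phi)^2
-c'\big(1+\rr(\phi)^2+\nn(\xi)^2\big).
\]
By \eqref{poly},
$\|Q\|_{T_{\phi\sqcup\xi}}\prec_L\eb^re^{\nn(\phi)^2}\hat G(b,\xi)^{\gamma/2}$. The lemma
now follows from \eqref{abs}.
\end{proof}

For $F\in\Ncal(Y^\Box)$, we use \eqref{EK}, \eqref{HL} and
\begin{equation}\label{split}
\Gt_j(Y,\phi+\xi)^\gamma\le\Gt_j(Y,\phi)^{2\gamma}G_j(Y,\xi)^\gamma
\le\Gt_{j+1}(Y,\phi)^{\gamma'/2}G_j(Y,\xi)^\gamma
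\end{equation}
to obtain $\|\theta F\|_{T_{\phi\sqcup\xi}}\le\|F\|_j\Theta(Y)G_j(Y,\xi)^\gamma$. For each
block $b$ of $X$, let $T_b$ be a term of order $r_b$ on $b$. Then \eqref{EK} and
Lemmas~\ref{l:gauss} and \ref{l:term} give
\begin{equation}\label{master}
\Big\|\E\Big[\theta F\prod_{b\subset X}T_b\Big]\Big\|_{T_{\phi,j+1}}\le
\alpha^{|X\cup Y|_j}\|F\|_j\prod_{b\subset X}(c_L\eb^{r_b})\;
\Gt_{j+1}(X\cup Y,\phi)^{\gamma'/2}e^{-u_+(X\cup Y,\phi)} .
\end{equation}
By \eqref{W} and \eqref{dV},
\begin{equation}\label{dI}
\delta I=-\int_0^1\delta V\,e^{-V^t}dt+(\theta W)e^{-V^1}-W_+e^{-V^0}
\end{equation}
is a term of order one on each block. Thus \eqref{master} implies \eqref{ip}. \qed

\subsection{Proof of Proposition~\ref{p:pt}}

The algebra here is that of \cite[Section~6]{BS4}. The first bound follows from
\eqref{W} and Proposition~\ref{p:stab}(b).

For the second, let $D=-\delta V+\frac12(\delta V)^2+\theta W-W_+$. Taylor's formula gives
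\[
\delta I-De^{-\Vpt}=-\int_0^1\Big(\tfrac12(1-t)^2(\delta V)^3
+\delta V\,\theta W\Big)e^{-V^t}dt ,
\]
which is a term of order three. Similarly, $\delta I+\delta Ve^{-\Vpt}$ is a term of order
two. We have $\E\,\delta V=P$, so \eqref{EW} gives
\begin{gather*}
\E\,\delta V(b)\delta V(b')=\cc(b,b')+P(b)P(b'),\\
\E D(b)=-\tfrac12\cc(b,\Lambda\setminus b)+\tfrac12P(b)^2
+\big[W_{j+1}(\E\theta V,b)-W_+(b)\big].
\end{gather*}
Write $\equiv$ for equality up to an error whose $\|\cdot\|_{j+1}$ norm, on the blocks
involved, is $\prec_L\eb^3$. By \eqref{W} and \eqref{master} with $Y=\varnothing$ and $F=1$,
for distinct $b,b'\subset U$,
\[
\E\,\delta I(b)\equiv-\tfrac12\Ipt^{\,b}\,\cc(b,\Lambda\setminus b),\qquad
\E\,\delta I^{b\cup b'}\equiv\Ipt^{\,b\cup b'}\cc(b,b').
\]
Here the replacement of $e^{-\Vpt}$ by $\Ipt$ costs order four. We multiply by
$\Ipt^{U\setminus X}$, whose norm is $\prec1$ by Proposition~\ref{p:stab}(b), and sum over
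the boundedly many sets $X$ in $h_{\rm red}(U)$. For $U=B$, the coefficient of $\Ipt^U$ is
\[
-\tfrac12\sum_{b\subset B}\cc(b,\Lambda\setminus b)
+\tfrac12\sum_{b\ne b'\subset B}\cc(b,b')=-\tfrac12\cc(B,\Lambda\setminus B).
\]
For $U=B\cup B'$ it is $\cc(B,B')$. In both cases it equals $h_{\rm lead}(U)$. \qed

\subsection{Proof of Proposition~\ref{p:cl}}

Let $J=e^{-\Vpt(X)}$, $Q=\Loc_X(J^{-1}F)$ and
$\kappa_F=L^{-5}\|F\|_j+\|Q\|_{T_{0,j}}$. We have $\|J^{-1}\|_{T_{0,j}}\prec1$ and
$\|F\|_{T_{0,j}}\le\|F\|_j$. By \eqref{W} and the boundedness of $\Loc_X$,
\[
\|Q-\Loc_X(\Ipt^{-X}F)\|_{T_{0,j}}\le c_L\eb^2\|F\|_j\le L^{-5}\|F\|_j .
\]
It therefore suffices to prove the proposition with $\kappa_F$ on the right-hand side.

Fix a block $B\in\Bcal_{j+1}$ of $U$ and use it to define $\nn$. For large $L$, the scale-$j$
neighbourhood $X^\Box$ lies in $B^\Box$. We claim that
\begin{equation}\label{claim}
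\|\E\theta F\|_{T_{\phi,j+1}}\prec\kappa_F\,(1+\nn(\phi))^{10}\,
\Gt_{j+1}(X,\phi)^{\gamma'/2}e^{-u_+(X,\phi)} .
\end{equation}
Given \eqref{claim}, we apply \eqref{stab} with $q=1$ to each of the at most 16 blocks of $U$.
The factor $e^{-\nn(\phi)^2}$ from $B$ absorbs the polynomial in \eqref{claim}, and the
proposition follows from \eqref{abs}.

Suppose that $\nn(\phi)>L$. Then $1\le L^{-5}\nn(\phi)^5$, and \eqref{claim} follows from
\eqref{master} with no terms $T_b$.

Suppose that $\nn(\phi)\le L$. Then $|\phi_x|\le Lh_{j+1}\prec h_j$ on $X$, so
$u_+(X,\phi)\prec1$, and the last factor in \eqref{claim} can be ignored. Write
$F=JQ+J(1-\Loc_X)(J^{-1}F)$. For every field $\phi'$ and every $t\in[0,1]$, the definition of
$\|F\|_j$, Lemma~\ref{l:exp}(a) and \eqref{abs} give
\[
\|F\|_{T_{t\phi',j}}\le\|F\|_j\,\Gt_j(X,\phi')^\gamma,\qquad
\|J\|_{T_{t\phi',j}}\prec\Gt_j(X,\phi')^\gamma .
\]
We apply \eqref{poly} to $Q$ and \eqref{loc} to the second term, and find that
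\[
\|F\|_{T_{\phi',j+1}(2h_{j+1})}\prec\kappa_F(1+\nn(\phi'))^{10}\Gt_j(X,\phi')^\gamma .
\]
Now take $\phi'=\phi+\xi$. By \eqref{abs},
$(1+\nn(\phi+\xi))^{10}\prec(1+\nn(\phi))^{10}\hat G(X,\xi)^\gamma$. Then \eqref{EK},
\eqref{split} and Lemma~\ref{l:gauss} give \eqref{claim}. \qed

\subsection{Proof of Proposition~\ref{p:opt}}

(i) Take the constant field $\phi=a$, for which $\rr=0$ and $\Gt_j=1$. Pair with the test
function that equals $h_j$ on sequences consisting of one $\phi$ label and vanishes otherwise.
This gives
\[
\|e^{-g\tau^2(B)}\|_{T_{a,j}}\ge2|g||B|h_j|a|^3e^{-\re g\,|B||a|^4}.
\]
Both assertions follow by letting $a\to\infty$.

(ii) Let $Y=\Lambda$ and $F=\exp(-g\sum_x|\phi_x|^4)$. The proof of Lemma~\ref{l:exp} gives
$\|F\|_j\le c^{|\Lambda|_j}$. Constant fields are eigenvectors of $C$ with eigenvalue
$\hat C(0)$. We translate $\xi$ by the constant $a'-a$ and apply Jensen's inequality, to obtain
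\[
-|\Lambda|^{-1}\log\E F(a+\xi)\le\frac{|a-a'|^2}{\hat C(0)}+g\,\E|a'+\xi_0|^4
\le\frac{|a-a'|^2}{\hat C(0)}+(1+\epsilon)g|a'|^4+cgC_{0,0}^2 .
\]
By assumption,
$\E F(a+\xi)\le\|\E\theta F\|_{T_{a,j+1}}\le(c\alpha)^{|\Lambda|_j}e^{-|\Lambda|v(a)}$. Since
$C_{0,0}^2\prec L^{-4j}$, minimising over $a'$ completes the proof. \qed

\section{Proof of Theorems~\ref{t:pot}--\ref{t:iso}}\label{s:all}

We now work in the setting of Section~\ref{s:allstate}. Constants may depend on $n,g,L$, and on
$\epsilon$ where it is present, except in the notation $O(\epsilon)$. The quoted bounds on
semi-norms and regulators hold for real fields \cite{BS1,BBS}. So do the proofs of
Proposition~\ref{p:stab}(a) and Lemma~\ref{l:gauss}, with $(2s)^{-1}$ in place of $s^{-1}$ and an
$n$-dependent constant in the latter. Since $\Delta$ is bounded, we also have the elementary bound
\begin{equation}\label{Z0}
Z_0(\varphi)\le\exp\sum_x\big(c-\tfrac18g_0|\varphi_x|^4\big).
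\end{equation}

\subsection{Upper and lower bounds from an intermediate scale}

Although $K_k$ is not known to decay, it is small. The sum \eqref{flow} therefore obeys a truncated
quartic bound, which we can propagate because \eqref{HL} does not require convexity.

\begin{lemma}\label{l:up}
Let $\epsilon\in(0,1)$. There is a $c_1$ such that, for every $\TT>0$, all $k$ large depending on
$\epsilon$ and $\TT$, and $k<j<N$,
\[
Z_j(\varphi)\le e^{-\ee_j|\Lambda|+c_1|\Lambda|_k}\,\Gt_j(\Lambda,\varphi)^{2^{k-j}}
e^{-\sum_xv(\varphi_x)},
\]
where
\[
v=\min\big\{\HL_\sigma[\tfrac14(1-\epsilon)g_k|\cdot|^4],\ \TT L^{-4k}\big\},\qquad
\sigma=2\sum_{i=k}^{j-1}(1+2^{k-i})\|C_{i+1}\| .
\]
\end{lemma}

\begin{proof}
By \eqref{flow} and \eqref{Kk},
$Z_k\le e^{-\ee_k|\Lambda|}\prod_{B\in\Bcal_k}(|I_k(B)|+g_k^\kappa\Gt_k(B))$. Let
$\lambda_k=\frac14(1-\epsilon)g_k$, and take $k$ so large that $g_k^\kappa\le e^{-\TT}$. By
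Proposition~\ref{p:stab}(a), the factor for $B$ is at most
\[
c\,\Gt_k(B)\exp\Big(-\min\Big\{\lambda_k\sum_{x\in B}|\varphi_x|^4,\TT\Big\}\Big)
\le c\,\Gt_k(B)\exp\Big(-\sum_{x\in B}\min\{\lambda_k|\varphi_x|^4,\TT L^{-4k}\}\Big).
\]
We now integrate the scales $i+1=k+1,\dots,j$ in turn. At step $i$ let $\gamma=2^{k-i}$. By
\eqref{reg} with $p=4$,
$\Gt_i(\varphi+\xi)^\gamma\le\Gt_{i+1}(\varphi)^{\gamma/2}G_i(\xi)^\gamma$. By \eqref{HL} and
Lemma~\ref{l:gauss}, the step applies $\HL_{2(1+\gamma)\|C_{i+1}\|}$ to the weight. It costs a
factor $\exp(c|\Lambda|_i/\gamma)$, because $C_{i+1;0,0}/\|C_{i+1}\|\le cL^{-4i}$. These costs are
summable, since $\sum_{i\ge k}2^{i-k}|\Lambda|_i\le2|\Lambda|_k$. Finally, $\HL_s$ commutes with
taking the minimum with a constant, and $|\ee_j-\ee_k|\le cL^{-4k}$.
\end{proof}

Let $\Gamma_k$ be the covariance on $\Lambda$ whose Fourier multiplier is $\sum_{i>k}\hat C_i(p)$
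for $p\ne0$, and zero for $p=0$. Summation by parts in \eqref{cov} gives
$\hat\Gamma_{N-1}(p)\le c_rL^{2N}(L^N|p|)^{-r}$ for every $r>2$. Expanding a field $\xi$ with
covariance $\Gamma_{N-1}$ in its Fourier series, we obtain
\begin{equation}\label{last}
\|\Gamma_{N-1}\|+{\rm Tr}\,\Gamma_{N-1}\le cL^{2N},\qquad
\E\|\xi\|_{\Phi_{N-1}(\ell_{N-1})}\le c .
\end{equation}

\begin{lemma}\label{l:low}
Let $M>0$, let $k$ be large depending on $M$, and let $k<j<N$. Suppose that $\xi$ has covariance
$w_j-w_k$ or $\Gamma_k$. There is an event $\Omega=-\Omega$, of probability at least
$2^{-|\Lambda|_k}$, on which for all constant fields $a'$ with $|a'|\le Mh_k$,
\[
\log Z_k(a'+\xi)\ge-|\Lambda|\big(\ee_k+\tfrac14g_k|a'|^4+L^{-4k}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{reg} and a change of scale, a field $\xi_i$ with covariance $C_i$, $k<i<N$, obeys
$\E\|\xi_i\|_{\Phi_k(B^\Box,\ell_k)}\le cL^{k-i}$ for $B\in\Bcal_k$. The same bound holds for its
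spatial average. Summing over $i$ and using \eqref{last}, we find a constant $R$ such that each
event $\{\|\xi\|_{\Phi_k(B^\Box,\ell_k)}\le R\}$ has probability at least $\frac12$. These events are
symmetric and convex. By the Gaussian correlation inequality \cite{Royen}, the probability of their
intersection $\Omega$ is at least the product of their probabilities.

On $\Omega$ we have $\Gt_k(B,a'+\xi)\le e^{R^2/2}$. Also, by \eqref{gk}, \eqref{Kk} and \eqref{poly},
\[
I_k(B,a'+\xi)=\exp\big(-\tfrac14g_k|B||a'|^4+O_M(g_k^{1/4})\big).
\]
We take the factor $I_k^\Lambda$ out of \eqref{flow}. What remains is the partition function of a gas
of connected, non-touching polymers with real activities bounded by $(c_Mg_k^\kappa)^{|X|_k}$. By
convergence of the cluster expansion \cite{KP}, it is at least $e^{-|\Lambda|_k/2}$ for large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:pot}}

It suffices to prove the theorem with $O(\epsilon)$ in place of $\epsilon$. By \eqref{choice}, there
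is an $r\ge1$ such that $t_k\le\epsilon t_j$ and $\sigma\le2(1+\epsilon)t_j$ whenever $k\le j-r$. Let
$k(a)$ be the largest integer $k\le j-r$ with $\Ucal_j(a)\le\TT L^{-4k}$. By maximality,
\begin{equation}\label{err}
L^{-4k(a)}\le\TT^{-1}L^4\,\Ucal_j(a)+L^{4r}L^{-4j}.
\end{equation}
The constants multiplying $L^{-4k}$ in Lemmas~\ref{l:up}--\ref{l:low} do not depend on $\TT$ or $M$.
We can therefore fix $\TT$ so large that these errors, at $k=k(a)$, are at most
$\epsilon\,\Ucal_j(a)+cL^{-4j}$.

\medskip\noindent\emph{Upper bound.} Let $a_0$ be a constant, to be chosen below, and suppose that
$|a|\le a_0$. Then $\Ucal_j(a)\le a_0^2/2t_j$, so $k=k(a)\ge j/2-c$. For large $j$, Lemma~\ref{l:up}
applies and $g_k\ge(1-\epsilon)g_j$. Hence $v(a)\ge(1-\epsilon)^2\Ucal_j(a)$, which is the required
bound.

For $|a|>a_0$, a translation of the Gaussian measure gives
\[
|\Lambda|^{-1}\log Z_j(a)+\ee_j=-\frac{|a|^2}{2t_j}+\omega(a/t_j),\qquad
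\omega(H)=\ee_j+|\Lambda|^{-1}\log\E_{w_j}\big[Z_0(\varphi)e^{H\cdot\sum_x\varphi_x}\big].
\]
The function $\omega$ is convex. By the case $a=0$, $\omega(0)\le cL^{-4j}$, and by \eqref{Z0},
$\omega(H)\le c'(1+|H|^{4/3})$. Hence $\omega(H)\le cL^{-4j}+2c'(|H|+|H|^{4/3})$. For $a_0$ large
depending on $c'$ and $\epsilon$, this gives $\omega(a/t_j)\le\epsilon|a|^2/2t_j+cL^{-4j}$. The bound
follows because $\Ucal_j(a)\le|a|^2/2t_j$.

\medskip\noindent\emph{Lower bound.} Let $t=t_j-t_k$, and let $\xi$ have covariance $w_j-w_k$. For any
$a'$, a translation gives
\[
Z_j(a)=e^{-|\Lambda||a-a'|^2/2t}\,\E\big[Z_k(a'+\xi)\,e^{t^{-1}(a-a')\cdot\sum_x\xi_x}\big].
\]
Since $Z_k>0$, we may restrict the expectation to $\Omega$. By symmetry, the last exponential has
conditional mean at least one on $\Omega$. So for $|a'|\le Mh_k$ and $k\le j-r$, Lemma~\ref{l:low} gives
\begin{equation}\label{lowb}
|\Lambda|^{-1}\log Z_j(a)+\ee_j\ge-\frac{|a-a'|^2}{2(1-\epsilon)t_j}
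-\tfrac14g_k|a'|^4-cL^{-4k}.
\end{equation}
Suppose that $g_j|a|^2t_j\ge2\epsilon^{-4}$. Distinguishing whether the minimiser has modulus at least
$\epsilon|a|$, we see that $\Ucal_j(a)\ge(1-\epsilon)^2|a|^2/2t_j$. We then use \eqref{lowb} with $a'=0$
and $k=j-r$.

Otherwise $\Ucal_j(a)\le|a|^2/2t_j\le cjL^{-4j}$. Then $k=k(a)\ge j-c\log j$, so
$g_k\le(1+\epsilon)g_j$ for large $j$. The minimiser $a'$ obeys $\frac14g_j|a'|^4\le\TT L^{-4k}$, and
hence $|a'|\le Mh_k$ with $M$ depending on $\TT$. Now \eqref{lowb} and \eqref{err} complete the proof.
\qed

\subsection{Proof of Theorem~\ref{t:iso}}

In each coordinate direction, $\mathcal Z_N(H)$ is the trace of a power of a positive semi-definite
transfer operator $\mathcal T$. We apply
${\rm Tr}\,\mathcal T^{Ll}\le({\rm Tr}\,\mathcal T^l)^L$ in the four directions in turn, and conclude that
$|\Lambda|^{-1}\log\mathcal Z_N(H)$ is non-increasing in $N$. Thus $p$ exists, and every finite torus
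gives an upper bound on it.

The substitution $\varphi\mapsto(1+z_0)^{1/2}\varphi$ gives
$\mathcal Z_N(H)=(1+z_0)^{n|\Lambda|/2}\,\mathcal Y_N((1+z_0)^{1/2}H)$, where
\[
\mathcal Y_N(H)=\int e^{-\frac12\varphi\cdot(-\Delta\varphi)}Z_0(\varphi)\,e^{H\sum_x\varphi_x^1}d\varphi
=D_N\int_{\R^n}\rho_0(a)e^{H|\Lambda|a^1}da .
\]
Here $\rho_k(a)=\E_{\Gamma_k}Z_k(a+\xi)$, and
$D_N=|\Lambda|^{n/2}\det{}'(-\Delta/2\pi)^{-n/2}$, with $\det'$ the product of the nonzero eigenvalues.
By \cite{CJK}, $\log\det'(-\Delta)={\rm const}\,|\Lambda|+\log L^{2N}+O(1)$. So there is a constant
$f_0$ with
\begin{equation}\label{DN}
D_N=L^{nN}e^{f_0|\Lambda|+O(1)} .
\end{equation}
Separating the zero mode of $w_k$ gives
\begin{equation}\label{smear}
\rho_k(a)=\E\rho_0(a+\eta_k),\qquad
\eta_k\ \text{centred Gaussian in $\R^n$ with covariance }t_k|\Lambda|^{-1}{\rm Id}.
\end{equation}
Let
\[
\tilde p(H)=\lim_{N\to\infty}|\Lambda|^{-1}\log\mathcal Y_N(H)-f_0+\ee_\infty,\qquad
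\mathsf g(H)=\frac{24\pi^2}{(n+8)\log H^{-1}},\qquad
\varpi(H)=\frac{3H^{4/3}}{4\,\mathsf g(H)^{1/3}} .
\]
We will prove that $\tilde p(H)\sim\varpi(H)$ as $H\downarrow0$. Since $\tilde p$ is convex and $\varpi$
is regularly varying with index $\frac43$, this implies
$\tilde p'_\pm(H)\sim\frac43\varpi(H)/H=(H/\mathsf g(H))^{1/3}$. The theorem then follows on undoing the
substitution. Note that $H^2\asymp\varpi^{3/2}\mathsf g^{1/2}$.

\medskip\noindent\emph{Lower bound.} By \eqref{smear},
$\mathcal Y_N(H)=D_Ne^{-H^2t_k|\Lambda|/2}\int\rho_k(a)e^{H|\Lambda|a^1}da$. We apply Lemma~\ref{l:low}
and let $N\to\infty$ with $k$ fixed, to obtain
\[
\tilde p(H)\ge\max_{|a|\le Mh_k}\big(Ha^1-\tfrac14g_k|a|^4\big)-\tfrac12H^2t_k-cL^{-4k},
\]
with $c$ independent of $M$. Let $k$ be the largest integer with $\epsilon\varpi(H)\le cL^{4-4k}$. Then
$cL^{-4k}\le\epsilon\varpi$. Also $k\log L\sim\frac13\log H^{-1}$, so $g_k\sim\mathsf g(H)$ by \eqref{gk}.
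The unconstrained maximiser has modulus $(H/g_k)^{1/3}$, which is at most $Mh_k$ for an $M$ depending on
$\epsilon$. The maximum is therefore $\frac34H^{4/3}g_k^{-1/3}\sim\varpi$. Finally,
$H^2t_k=O(\varpi\,\mathsf g^{1/2})=o(\varpi)$. Thus $\liminf\tilde p/\varpi\ge1-\epsilon$.

\medskip\noindent\emph{Upper bound.} We use a single torus. Let $N$ be the largest integer with
$L^{4N}\varpi(H)\le(\log H^{-1})^{1/2}$. Then
\begin{equation}\label{Nchoice}
g_N\sim\mathsf g(H),\qquad|\Lambda|\varpi\asymp N^{1/2},\qquad
L^{2N}H^2\asymp\varpi\,(|\Lambda|\varpi\,\mathsf g)^{1/2}=o(\varpi).
\end{equation}
By \eqref{Z0} and Jensen's inequality, $\rho_0(a)\le\exp(|\Lambda|(c-\frac18g_0|a|^4))$. Hence there is a
constant $a_0$ such that the region $|a|>a_0$ contributes at most $e^{-(\ee_\infty+1)|\Lambda|}$ to
$\int\rho_0e^{H|\Lambda|a^1}da$. The variable $\eta_{N-1}$ in \eqref{smear} is symmetric, and has modulus
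at most one with probability at least $\frac12$. Therefore
\begin{equation}\label{cut}
\int_{|a|\le a_0}\rho_0(a)e^{H|\Lambda|a^1}da\le2\int_{|a|\le a_0+1}\rho_{N-1}(a)e^{H|\Lambda|a^1}da .
\end{equation}

To bound $\rho_{N-1}$, we apply Lemma~\ref{l:up} with $j=N-1$ and integrate once more, with covariance
$\Gamma_{N-1}$. By \eqref{last} and Fernique's theorem, there are constants $c_0$ and $r$ such that
\[
\E_{\Gamma_{N-1}}G_{N-1}(\Lambda,\xi)^{2^{1-r}}\le c,\qquad
\E_{\Gamma_{N-1}}\exp\Big(\frac{2}{c_0L^{2N}}\sum_x|\xi_x|^2\Big)\le c .
\]
For $k\le N-1-r$, \eqref{HL} and the Cauchy--Schwarz inequality show that this last integration costs a
constant factor and applies $\HL_{c_0L^{2N}}$ to $v$. Choose $\sigma_N=cL^{2N}$ at least as large as
$\sigma+c_0L^{2N}$ for all $k$, and let $\Ucal=\HL_{\sigma_N}[\frac14g_N|\cdot|^4]$. We select $k$ as in
\eqref{err}, with $\Ucal$ in place of $\Ucal_j$. For $|a|\le a_0+1$ we again have $k\ge N/2-c$, so for
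large $N$,
\[
\log\rho_{N-1}(a)\le-|\Lambda|\big(\ee_\infty+(1-3\epsilon)\,\Ucal(a)\big)+c .
\]

The Legendre transform of an inf-convolution is the sum of the Legendre transforms. Hence, with
$H'=H/(1-4\epsilon)$, and by \eqref{Nchoice},
\[
Ha^1-(1-4\epsilon)\,\Ucal(a)\le\tfrac34H'^{4/3}g_N^{-1/3}+\tfrac14\sigma_NH'^2
\le(1+O(\epsilon))\varpi .
\]
By \eqref{huber} and the substitution $x=L^Na$,
\[
L^{nN}\int e^{-\epsilon|\Lambda|\Ucal(a)}da\le\int e^{-c\min\{g_N|x|^4,|x|^2\}}dx\le c'N^{n/4}.
\]
We combine these bounds with \eqref{DN}, \eqref{cut} and the monotonicity in $N$, and obtain
\[
\tilde p(H)\le(1+O(\epsilon))\varpi(H)+c|\Lambda|^{-1}\log N .
\]
The last term is $o(\varpi)$ by \eqref{Nchoice}. Since $\epsilon$ is arbitrary, the proof is complete.
\qed

\end{document}
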